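\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ud}{\mathrm{d}}

\title{Rigidity of Non-Degenerate Integrable Systems on\\ Projective Spaces and Hermitian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 3-dimensional isotropic harmonic oscillator reduces to $\CP^2$, where it has commuting integrals with non-degenerate singularities and monodromy. We prove that nothing of this kind exists in higher dimensions, whichever integrals are chosen. For every smooth integrable system on $\CP^n$ with $n\ge3$, each family of focus-focus or hyperbolic singular points runs into a degenerate singularity, and a system with only non-degenerate singularities is toric. Every other irreducible Hermitian symmetric space of compact type and complex dimension at least three carries no non-degenerate integrable system at all. The same holds for every Fano threefold with $b_2=1$ other than $\CP^3$. In particular, degenerate singularities cannot be avoided in the Kepler problem in dimension four or more.
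\end{abstract}

\section{Introduction}

The isotropic harmonic oscillator and the Kepler problem in $N$ dimensions have $2N-1$ independent integrals, so there are many ways to select $N$ commuting ones. Each selection is a Liouville integrable system, the classical limit of a complete set of commuting observables. Whether the joint spectrum of these observables can be labelled by global quantum numbers depends on the selection. The obstruction is monodromy \cite{Duistermaat,VuNgoc}, and its usual source is a focus-focus singularity.

Chiscop, Dullin, Efstathiou and Waalkens \cite{CDEW} found monodromy in the oscillator with $N=3$ by separating in prolate spheroidal coordinates. Dullin and Waalkens \cite{DW} had done so for the Kepler problem. In both cases the flow of the Hamiltonian is periodic, and reduction leaves an integrable system on a compact manifold, $\CP^2$ or $S^2\times S^2$. Away from a bifurcation value of the parameter all singularities of this system are non-degenerate. The authors of \cite{CDEW} conclude that super-integrable systems are a natural source of toric and semi-toric systems. For general $N$ the reduced spaces are $\CP^{N-1}$ and the complex quadric $Q^{N-1}$ \cite{Moser}. This leads to a question that does not refer to any coordinate system: \emph{which integrable systems with non-degenerate singularities exist on these manifolds?} We answer it for every $N\ge4$.

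Most of what is known about such questions concerns two degrees of freedom. Symington \cite{Symington} asked which symplectic four-manifolds carry Lagrangian fibrations with topologically stable non-degenerate singularities, and Leung and Symington \cite{LS} classified the closed ones in the absence of hyperbolic points. On $\CP^2$ there are infinitely many essentially different fibrations with focus-focus points \cite{Vianna}. Oshemkov \cite{Oshemkov} related the singular submanifolds of a system with two degrees of freedom to Chern classes and applied this to $\CP^2$. His idea is the closest precedent for our approach. In higher dimensions there is a semi-local theory \cite{Zung} and a convexity theory for systems without hyperbolic points \cite{RWZ}. The standard integrable systems on Grassmannians and quadrics, those of Gelfand--Cetlin type \cite{GS}, have degenerate singularities; see \cite{BMMT,FD} for a discussion of such singular fibres. Our results show that this is forced by the manifold and is not a defect of the construction.

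To state them, let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. It is \emph{monotone} if in real cohomology
\begin{equation}\label{eq:mono}
c_1(M)=r\,h ,
\end{equation}
where $h$ is an integral class that is a positive multiple of $[\omega]$ and $r$ is a positive integer. The largest such $r$ is the \emph{index}. It is $n+1$ for $\CP^n$ and $n$ for $Q^n$. The non-degenerate singular points of an integrable system that have a hyperbolic or a focus-focus block form immersed symplectic submanifolds of codimension 2 or 4. We call their connected components hyperbolic and focus-focus \emph{families} (Sec.~\ref{sec:families}). A family is compact exactly when its closure contains no degenerate singular point.

\begin{theorem}\label{thm:families}
Let $M$ be monotone of index $r$ and dimension $2n\ge6$, and consider any smooth integrable system on $M$.
\begin{enumerate}
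\item[(a)] If $b_2(M)=1$ and $r\ge3$, then no hyperbolic family is compact.
\item[(b)] If $b_4(M)=1$, and either $r\ge4$, or $r=3$ and $n$ is odd, then no focus-focus family is compact.
\item[(c)] If $M$ is a complex Grassmannian with its standard symplectic form, then no family of either kind is compact.
\end{enumerate}
\end{theorem}

We call a system \emph{non-degenerate} if all its singular points are.

\begin{theorem}\label{thm:rigid}
Let $M$ have dimension $2n\ge6$ and be one of the following:
\begin{enumerate}
\item[(i)] an irreducible Hermitian symmetric space of compact type, with an invariant K\"ahler form;
\item[(ii)] a smooth Fano threefold with $b_2=1$, with a K\"ahler form;
\item[(iii)] a monotone manifold with $b_2=b_4=1$ and index at least $4$.
\end{enumerate}
If $M$ carries a non-degenerate integrable system $F:M\to\R^n$, then $M$ is symplectomorphic to $\CP^n$ with a multiple of the Fubini--Study form. Under this identification $F=g\circ\mu$, where $\mu$ is the momentum map of the standard torus action and $g$ is an immersion of the simplex $\mu(\CP^n)$.
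\end{theorem}

Thus quadrics of complex dimension $n\ge3$, Grassmannians other than projective spaces, and smooth hypersurfaces of degree $2\le d\le n-2$ in $\CP^{n+1}$ carry no non-degenerate integrable system. We assume no symmetry, analyticity or genericity, and no non-splitting condition on singular fibres.

The mechanism is easy to see on $\CP^3$. A compact focus-focus family would be a closed symplectic surface whose normal bundle has degree zero. Its Euler characteristic would then be four times its degree, which is impossible. In higher dimensions families cross each other and themselves, and the Euler characteristic is not enough. We pass to a deepest crossing, prove that it is a toric manifold, and find in it a large projective space on which the class of the family has the wrong sign.

Section~\ref{sec:families} introduces the families and computes their normal bundles. Section~\ref{sec:toric} treats the deepest crossings. Theorem~\ref{thm:families} is proved in Sec.~\ref{sec:compact}. Section~\ref{sec:rigid} contains the proof of Theorem~\ref{thm:rigid} and the consequences for the oscillator and the Kepler problem, and Sec.~\ref{sec:discussion} lists what remains open.

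\section{Singular families and their normal bundles}\label{sec:families}

An integrable system on $M$ is a smooth map $F=(f_1,\dots,f_n)$ whose components Poisson commute and are independent almost everywhere. Let $p$ be a singular point of corank $c$. The linear combinations of the vector fields $X_{f_i}$ that vanish at $p$ act linearly on the symplectic space $\ker \ud F_p/\langle X_{f_i}(p)\rangle$. The point is \emph{non-degenerate} if they form a Cartan subalgebra of $\mathfrak{sp}(2c,\R)$. Regular points are counted as non-degenerate.

We use the local normal form \cite{Eliasson,MZ,Zung}. Near a non-degenerate point there are canonical coordinates $(x,y)$ and functions $q=(q_1,\dots,q_n)$ such that $\{f_i,q_j\}=0$ and $\ud F=A\,\ud q$ for a smooth invertible matrix $A$. Each $q_i$ either equals $y_i$ or belongs to a \emph{block} of one of three types:
\[
\begin{array}{ll}
\text{elliptic:} & q_i=\tfrac12(x_i^2+y_i^2),\\[2pt]
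\text{hyperbolic:} & q_i=x_iy_i,\\[2pt]
\text{focus-focus:} & q_i=x_iy_i+x_{i+1}y_{i+1},\quad q_{i+1}=x_iy_{i+1}-x_{i+1}y_i .
\end{array}
\]
We identify a block with the symplectic subspace of $T_pM$ spanned by its coordinate directions. This is a real weight space of the linearized flows that fix $p$, so it does not depend on the coordinates. Setting the coordinates of a block to zero defines a local symplectic submanifold. All points near $p$ are non-degenerate, and the blocks of such a point correspond to those of these submanifolds on which it lies.

Let $\X_j$ be the set of tuples $(p,\beta_1,\dots,\beta_j)$, where $p$ is non-degenerate and $\beta_1,\dots,\beta_j$ are distinct non-elliptic blocks at $p$. By the normal form, each connected component of $\X_j$ is a manifold, and its projection to $M$ is a symplectic immersion. The maps $\X_{j+1}\to\X_j$ that forget a block are proper.

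A \emph{family} is a component of $\X_1$. By properness it is compact if and only if the closure of its image contains no degenerate point. A \emph{stratum} is a compact component of some $\X_j$. If $Y$ is a compact family, then every component of $\X_j$ with $(p,\beta_1)\in Y$ is compact, and we call it a \emph{stratum of $Y$}. A stratum is \emph{terminal} if its points have no non-elliptic blocks besides $\beta_1,\dots,\beta_j$. If the system is non-degenerate, then $M=\X_0$ is itself a stratum. We write $|_W$ for the pull-back to a stratum $W$.

On a stratum the blocks form symplectic vector bundles $N_1,\dots,N_j$, and
\[
TM|_W=TW\oplus N_1\oplus\dots\oplus N_j .
\]
We regard all of these as complex vector bundles by choosing compatible complex structures.

\begin{lemma}\label{lem:normal}
Each $N_i$ has vanishing real first Chern class. After pull-back to a simply connected manifold, a hyperbolic $N_i$ is trivial, and a focus-focus $N_i$ has the form $L\oplus L^{-1}$ for a line bundle $L$. In particular, if $M$ satisfies \eqref{eq:mono}, then
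\begin{equation}\label{eq:inherit}
c_1(W)=r\,h|_W .
\end{equation}
\end{lemma}

\begin{proof}
The Cartan subalgebra induces an abelian algebra of endomorphisms of each non-elliptic block. Up to sign, this algebra has exactly one element with eigenvalues $\pm1$, and its two eigenspaces are Lagrangian. On a double cover of $W$ we can choose one of them continuously. This gives a Lagrangian subbundle $E$, so that $N_i\cong E\otimes\C$ on the cover. Hence $c_1(N_i)$ vanishes in the real cohomology of the cover, and therefore in that of $W$.

Over a simply connected base $E$ exists and is orientable. In rank one it is trivial. In rank two it underlies a complex line bundle $L$, and $E\otimes\C\cong L\oplus L^{-1}$.
\end{proof}

A compact family $Y$, with its symplectic orientation, has a Poincar\'e dual class $[Y]\in H^{2d}(M;\R)$. Here $d=1$ in the hyperbolic case and $d=2$ in the focus-focus case. Since $\int_Y\omega^{n-d}>0$,
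\begin{equation}\label{eq:positive}
b_{2d}(M)=1\quad\Longrightarrow\quad [Y]=\lambda\,[\omega]^d\ \text{ with }\lambda>0 .
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $Y$ be a compact family and $W$ a stratum. Suppose that at each point of $W$, every block belonging to $Y$ is among $\beta_1,\dots,\beta_j$. Then $[Y]|_W$ is the sum of the Euler classes $e(N_i)$ over those $i$ for which $\beta_i$ belongs to $Y$.
\end{lemma}

\begin{proof}
The set of such $i$ is constant because $W$ is connected. Take a Thom form of the normal bundle of $Y$ with support close to the zero section, and push it forward by an immersed tubular neighbourhood. The result represents $[Y]$, and locally it is a sum over the sheets of $Y$. By hypothesis and compactness, the only sheets that contribute on $W$ are those of the blocks $\beta_i$. Each of these contains $W$, and there its Thom form restricts to an Euler form of $N_i$.
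\end{proof}

We need one fact from four-dimensional symplectic topology. A closed symplectic four-manifold with $c_1\cdot[\omega]>0$ is rational or ruled \cite{Liu,OO}. A monotone one also has $c_1^2>0$, so it is rational and satisfies
\begin{equation}\label{eq:delPezzo}
c_1^2\le9,\qquad c_1^2+c_2=12 .
\end{equation}

\begin{lemma}\label{lem:terminal}
Let $M$ be monotone with $n\ge3$, and suppose that $r\ge4$, or that $r=3$ and $n$ is odd. Then every compact focus-focus family $Y$ has a terminal stratum of positive dimension.
\end{lemma}

\begin{proof}
Choose $(p,\beta_1)\in Y$ so that the number $j$ of non-elliptic blocks at $p$ is as large as possible, and list these blocks as $\beta_1,\dots,\beta_j$. The component $W$ of $\X_j$ through this tuple is a stratum of $Y$, and it is terminal by maximality.

Suppose that $W$ is a point. Then $j\ge2$, because $n\ge3$. If some $\beta_i$ is hyperbolic, then $i\ge2$, and forgetting $\beta_i$ leads to a two-dimensional stratum $\Sigma$ of $Y$. By \eqref{eq:inherit},
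\[
2\ge\chi(\Sigma)=r\int_\Sigma h\ge r ,
\]
a contradiction. So all the blocks are focus-focus and $n=2j$ is even, which means that $r\ge4$. Forgetting $\beta_j$ leads to a four-dimensional stratum of $Y$. It is monotone with $c_1^2\ge r^2\ge16$, contrary to \eqref{eq:delPezzo}.
\end{proof}

\section{Terminal strata}\label{sec:toric}

Throughout this section $M$ is monotone and $W$ is a terminal stratum of dimension $2k>0$.

\subsection{Global actions}

In the normal form $W$ is obtained by setting all non-elliptic blocks to zero. The restriction $F|_W$ commutes with the remaining $k$ functions $q_i$, which are elliptic or regular. It is therefore a smooth function of them, and this function has injective differential because $A$ is invertible. It follows that the connected components of the level sets of $F|_W$ are compact orbits. Near each of them, $k$ suitable linear combinations of the $f_i$ form an integrable system on $W$ with elliptic singularities.

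By the theorem of Eliasson and Dufour--Molino \cite{Eliasson,DM}, such an orbit has a neighbourhood in which the fibration is that of the standard torus action on $\C^l\times T^*T^{k-l}$. So the space of orbits $B$ is a compact connected manifold with corners, and local action variables are coordinates on it. Let $\pi:W\to B$ be the projection. In general the local actions of such a fibration do not fit together. We show that monotonicity forces them to.

\begin{proposition}\label{prop:toric}
The base $B$ is a convex polytope, and $\pi$ is the momentum map of an effective Hamiltonian $T^k$ action on $W$.
\end{proposition}

\begin{proof}
\emph{Step 1: linear charts.} Let $D=\pi^{-1}(\partial B)$, an immersed symplectic submanifold of codimension two. The exterior product of the generators of a local torus action is a section of $\det_\C TW$ that is well defined up to sign. In the local model it is $z_1\cdots z_l$ times a nowhere vanishing section. Its square is thus a global section that vanishes to order two along each branch of $D$, and so $c_1(W)=[D]$ in real cohomology. By \eqref{eq:inherit} we may rescale $\omega$ so that $[\omega]=2\pi[D]$ on $W$.

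Represent $[D]$ by a Thom form $\Theta$ as in Lemma~\ref{lem:restrict}. On $W\setminus D$ we have $\Theta=\ud\psi$, where $\psi$ is minus a cut-off angular form. The integral of $\psi$ over a positively oriented meridian of $D$ tends to $-1$ as the meridian shrinks. Write $\omega-2\pi\Theta=\ud\lambda_0$ on $W$. Then $\lambda=\lambda_0+2\pi\psi$ is a primitive of $\omega$ on $W\setminus D$.

For a cycle $\gamma$ on a regular torus put
\[
u_\gamma=\frac1{2\pi}\oint_\gamma\lambda .
\]
This is an action variable, and it depends linearly on $\gamma$. Bases of cycles therefore give charts $u=(u_1,\dots,u_k)$ on $B$ whose transition maps lie in $\mathrm{GL}(k,\Z)$, with no translation part. The charts extend to the boundary, since $u_\gamma$ differs from an action of the local model by a constant. If $\gamma$ is the meridian that collapses on a local facet of $B$, then $u_\gamma=\frac12|z|^2-1$. Hence every local facet has the form
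\begin{equation}\label{eq:facet}
v=1,\qquad\text{with } v\le1 \text{ on } B \text{ nearby},
\end{equation}
where $v=-u_\gamma$ is a linear form in $u$ with integer coefficients.

\emph{Step 2: a convex function.} The Euler vector field $\sum u_i\,\partial/\partial u_i$ is defined on all of $B$. Its flow $\phi_t$ multiplies $u$ by $e^t$. By \eqref{eq:facet} it points strictly outwards on every facet, so $\phi_{-t}$ maps $B$ into its interior for all $t>0$. The set
\[
\Lambda=\bigcap_{t\ge0}\phi_{-t}(B)
\]
is non-empty, compact and connected. It lies in the interior of $B$ and is invariant under the flow in both time directions.

Put $\rho=0$ on $\Lambda$. For $b\notin\Lambda$ put $\rho(b)=e^{-t}$, where $t$ is the time at which the forward orbit of $b$ reaches $\partial B$. Then $\{\rho\le e^{-t}\}=\phi_{-t}(B)$ is a neighbourhood of $\Lambda$, so $\rho$ is continuous at the points of $\Lambda$. Near a boundary point, $\rho$ is the maximum of the forms $v$ of the facets through that point. Transporting this description along orbits shows that, near any point outside $\Lambda$, the function $\rho$ is the maximum of finitely many integral linear forms in $u$.

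So in a convex chart $\rho$ is continuous, non-negative, and locally convex wherever it is positive. Such a function is convex. Indeed, on a segment it could exceed its chord only where it is positive, and the maximum principle excludes this.

\emph{Step 3: $\Lambda$ is a point.} A convex function is locally Lipschitz in the interior of its domain. In a small convex chart around a point of $\Lambda$, the integral forms that agree with $\rho$ on some open set therefore have bounded coefficients, and so there are only finitely many. By convexity $\rho$ is the maximum of these forms and of zero. Hence $\Lambda$ coincides in this chart with a convex rational polyhedral cone.

Since $\Lambda$ is connected, all these cones have the same dimension $s$. The lattice $\Z^k$ normalizes Lebesgue measure on their linear spans, compatibly with changes of chart. This defines a measure on $\Lambda$ with finite positive total mass. The map $\phi_t$ is a bijection of $\Lambda$ and multiplies this measure by $e^{st}$. Therefore $s=0$, and $\Lambda$ is a single point. It is fixed by the flow, so $u=0$ there.

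\emph{Step 4.} For large $t$ the set $\phi_{-t}(B)=\{\rho\le e^{-t}\}$ lies in one convex chart around $\Lambda$, where by Step 3 it is a convex polytope. The map $b\mapsto e^t\,u(\phi_{-t}b)$ is then a global action chart, and it identifies $B$ with a convex polytope. Its components generate the required torus action.
\end{proof}

\subsection{The shortest edge}

The next lemma is an elementary form of an argument from toric Mori theory \cite{Reid}. We write $x$ for the positive generator of $H^2(\CP^m;\Z)$.

\begin{lemma}\label{lem:edge}
The toric manifold $W$ contains a symplectic $\CP^m$ with normal bundle $\bigoplus_i\Oo(a_i)$, where all $a_i\le0$. If $h$ restricts to $\kappa x$, then $\kappa$ is a positive integer and
\begin{equation}\label{eq:degree}
m+1+\sum_i a_i=r\kappa .
\end{equation}
In particular $m\ge r-1$.
\end{lemma}

\begin{proof}
Take an edge of the polytope $B$ of smallest lattice length $L$. Choose integral affine coordinates in which one end of this edge is the origin, $B$ agrees with the positive orthant near the origin, and the edge is $[0,L]e_1$. By the Delzant condition \cite{Delzant}, the facet that bounds the edge at its other end is given by
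\begin{equation}\label{eq:farfacet}
u_1+\sum_{i\ge2}a_iu_i\le L ,\qquad a_i\in\Z .
\end{equation}
The integer $a_i$ is the degree, on the sphere over the edge, of the normal bundle of the toric divisor $u_i=0$.

The edge of $B$ in the direction $e_i$ has length $L_i\ge L$, and \eqref{eq:farfacet} gives $a_iL_i\le L$. Hence $a_i\le1$. Number the coordinates so that $a_2=\dots=a_m=1$ and $a_i\le0$ for $i>m$. The face $u_{m+1}=\dots=u_k=0$ contains $0,Le_1,\dots,Le_m$, and by \eqref{eq:farfacet} it lies in their convex hull. So it is a standard simplex, and its preimage is a $\CP^m$ with normal bundle $\bigoplus_{i>m}\Oo(a_i)$. Evaluating \eqref{eq:inherit} on a line gives \eqref{eq:degree}.
\end{proof}

\section{Compact families}\label{sec:compact}

\subsection{Hyperbolic families}

\begin{proof}[Proof of Theorem~\ref{thm:families}(a)]
Suppose that $Y$ is a compact hyperbolic family. Let $j$ be the largest number of blocks belonging to $Y$ at a single point, and let $W$ be the stratum through such a $j$-tuple of blocks. Lemmas~\ref{lem:normal} and \ref{lem:restrict} give $[Y]|_W=0$. By \eqref{eq:positive} this means $[\omega]|_W=0$. As $W$ is closed and symplectic, it is a point, and so $j=n$. Forgetting the last block leads to a two-dimensional stratum $\Sigma$ of $Y$, and \eqref{eq:inherit} gives $2\ge\chi(\Sigma)\ge r\ge3$, a contradiction.
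\end{proof}

This argument also works for $n=2$.

\subsection{Focus-focus families}

The following statement needs no assumption on Betti numbers.

\begin{proposition}\label{prop:plane}
Let $M$ be monotone with $n\ge3$, and suppose that $r\ge4$, or that $r=3$ and $n$ is odd. Let $Y$ be a compact focus-focus family. Then there is a symplectic immersion $\varphi:\CP^m\to M$ with $m\ge r-1$ such that
\begin{equation}\label{eq:split}
\varphi^*TM\cong T\CP^m\oplus\bigoplus_i\Oo(a_i)\oplus\bigoplus_j\big(\Oo(\ell_j)\oplus\Oo(-\ell_j)\big)\oplus(\text{trivial bundle}).
\end{equation}
Here $a_i\le0$, $\varphi^*h=\kappa x$ with $\kappa\ge1$, and \eqref{eq:degree} holds. Moreover,
\begin{equation}\label{eq:negative}
\varphi^*[Y]=-\Big(\sum_{j\in J}\ell_j^2\Big)x^2
\end{equation}
for some subset $J$ of the indices.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:terminal} there is a terminal stratum $W$ of $Y$ of positive dimension. It is toric by Proposition~\ref{prop:toric}, and we take the $\CP^m$ of Lemma~\ref{lem:edge}. Since $\CP^m$ is simply connected, Lemma~\ref{lem:normal} gives \eqref{eq:split}. The Euler class of $\Oo(\ell)\oplus\Oo(-\ell)$ is $-\ell^2x^2$, so Lemma~\ref{lem:restrict} gives \eqref{eq:negative}.
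\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(b)]
If $b_4(M)=1$, then by \eqref{eq:positive} the class $\varphi^*[Y]$ is a positive multiple of $x^2$. Since $m\ge2$, we have $x^2\ne0$. This contradicts \eqref{eq:negative}.
\end{proof}

\subsection{Grassmannians}

Most Grassmannians have $b_4=2$, so the sign in \eqref{eq:negative} gives no contradiction. We show instead that the splitting \eqref{eq:split} is impossible. The factorization of Chern polynomials used below goes back to Tango \cite{Tango}, and the congruences are a form of Schwarzenberger's conditions \cite{Hirzebruch}.

\begin{proof}[Proof of Theorem~\ref{thm:families}(c)]
Let $M$ be the Grassmannian of $p$-planes in $\C^\nu$, where we may assume $p\le\nu/2$. It has $b_2=1$ and index $\nu\ge4$. Hyperbolic families are covered by (a), and the case $p=1$ by (b). So let $p\ge2$, suppose that there is a compact focus-focus family, and take $\varphi$ from Proposition~\ref{prop:plane}. Let $S$ and $Q$ be the pull-backs of the tautological subbundle and quotient bundle. Then $c_1(S^*)=\kappa x$ and $\varphi^*TM=S^*\otimes Q$.

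\emph{Step 1: the dimension $m$.} By \eqref{eq:degree} we have $m\ge\nu-1$. The total Chern classes $c(S)$ and $c(Q)$ are integer polynomials in $x$ of degrees at most $p$ and $\nu-p$, and their product is $1$ modulo $x^{m+1}$. The product is not the polynomial $1$, because $c(S)$ is not constant. Hence $m=\nu-1$ and
\[
c(S)\,c(Q)=1-cx^\nu\quad\text{in }\Z[x],\qquad c\ne0 .
\]
Now \eqref{eq:degree} forces $\kappa=1$ and $a_i=0$ for all $i$. We can write $c(S)=\prod_{i=1}^p(1-\alpha_ix)$, where the $\alpha_i$ are distinct complex numbers with $\alpha_i^\nu=c$.

Put $s_j=\sum_i\alpha_i^j$. For $1\le j\le\nu-1$ define $t_j$ by $j!\,\mathrm{ch}_j(\varphi^*TM)=t_jx^j$. From $\mathrm{ch}(S^*\otimes Q)=\mathrm{ch}(S^*)(\nu-\mathrm{ch}\,S)$ we get
\begin{equation}\label{eq:t1}
t_j=\nu s_j-\sum_{i,i'}(\alpha_i-\alpha_{i'})^j .
\end{equation}
On the other hand \eqref{eq:split} gives
\begin{equation}\label{eq:t2}
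t_j=\nu\ \text{ for odd } j,\qquad t_2=\nu+2\sum_i\ell_i^2\ge\nu .
\end{equation}

\emph{Step 2: the $\alpha_i$ are roots of unity.} For odd $j$ the double sum in \eqref{eq:t1} vanishes, so $s_j=1$ for all odd $j\le\nu-1$. Since $p+1\le\nu-1$, the $p+1$ numbers $\alpha_1,\dots,\alpha_p,-1$ have vanishing power sums in all odd degrees up to $p+1$. By Newton's identities their odd elementary symmetric functions vanish, so this list is invariant under a change of sign. One of the $\alpha_i$ therefore equals $1$, and $c=1$. None of them equals $-1$, since otherwise $1$ would occur twice. The other $p-1$ are thus non-real $\nu$-th roots of unity.

\emph{Step 3: their orders.} The $K$-theory of $\CP^{\nu-1}$ is spanned by the line bundles $\Oo(l)$. Hence there are integers $n_l$ with $s_j=\sum_l n_l\,l^j$ for $1\le j\le\nu-1$. Let $q\le\nu/2$ be a prime that does not divide $\nu$. For $1\le j\le p$ we have $j+q-1\le\nu-1$, and Fermat's little theorem gives
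\[
\sum_{i=1}^p(\alpha_i^{q-1}-1)\,\alpha_i^j=s_{j+q-1}-s_j\equiv0\pmod q .
\]
Reduce these equations modulo a prime ideal above $q$ in $\Z[e^{2\pi \mathrm{i}/\nu}]$. The $\nu$-th roots of unity remain distinct and non-zero, so the Vandermonde matrix $(\alpha_i^j)$ is invertible. It follows that $\alpha_i^{q-1}$ reduces to $1$, and hence equals $1$.

Consequently $\alpha_i^w=\alpha_i$ for every positive integer $w\le\nu/2$ that is prime to $\nu$. Every unit modulo $\nu$ is $\pm w$ for such a $w$. So the only Galois conjugates of $\alpha_i$ are $\alpha_i^{\pm1}$, and each non-real $\alpha_i$ has order $3$, $4$ or $6$.

\emph{Step 4.} For these three orders $\mathrm{Re}\,\alpha_i^2<0$, so that $s_2\le1$. With $s_1=1$ and $\nu\ge2p$, Eq.~\eqref{eq:t1} yields
\[
t_2=(\nu-2p)s_2+2\le\nu-2p+2<\nu ,
\]
which contradicts \eqref{eq:t2}.
\end{proof}

\section{Non-degenerate systems}\label{sec:rigid}

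In a non-degenerate system every family is compact. To prove Theorem~\ref{thm:rigid} it is enough to show that there are no hyperbolic or focus-focus families. Indeed, $M$ is then a terminal stratum, and it is toric by Proposition~\ref{prop:toric}. Since $b_2=1$, its polytope has $n+1$ facets. By Delzant's theorem \cite{Delzant}, $M$ is $\CP^n$ with the standard action. The normal form shows that $F$ is a smooth function of the momentum map with invertible differential.

\subsection{Symmetric spaces and manifolds of large index}

In case (iii) the absence of families is Theorem~\ref{thm:families}(a) and (b). In case (i) the Grassmannians, which include $\CP^n$ and $Q^4$, are covered by part (c). The remaining spaces with $n\ge3$ are the following.
\[
\begin{array}{l|c|c}
\text{space} & n & r\\ \hline
Q^n,\ n\ge3,\ n\ne4 & n & n\\
\mathrm{Sp}(l)/\mathrm{U}(l),\ l\ge3 & l(l+1)/2 & l+1\\
\mathrm{SO}(2l)/\mathrm{U}(l),\ l\ge5 & l(l-1)/2 & 2l-2\\
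E_6/(\mathrm{Spin}(10)\cdot\mathrm{U}(1)) & 16 & 12\\
E_7/(E_6\cdot\mathrm{U}(1)) & 27 & 18
\end{array}
\]
All of them have $b_2=b_4=1$. All have $r\ge4$ except $Q^3$, for which $r=n=3$. So parts (a) and (b) apply.

\subsection{Fano threefolds}

In case (ii) the index may be $1$ or $2$, and a separate argument is needed. A Fano threefold is simply connected and satisfies $c_1c_2=24$ \cite{IP}. Let $h$ be the positive generator of $H^2(M;\Z)$.

Suppose that $Y$ is a hyperbolic family. Then $r\le2$ by Theorem~\ref{thm:families}(a), and $[Y]=ah$ with a positive integer $a$. By Lemma~\ref{lem:normal}, $Y$ is a monotone four-manifold whose real Chern classes are the restrictions of those of $M$. So \eqref{eq:delPezzo} gives
\[
12=(c_1^2+c_2)\cdot ah=a\Big(r^2h^3+\frac{24}r\Big)>12 .
\]
Hence there are no hyperbolic blocks.

By \eqref{eq:inherit} each focus-focus family is a sphere. It is terminal and therefore toric, so it contains exactly two points of rank zero. Let $a$ now denote the number of these families, and let $v$ be the number of rank zero points with three elliptic blocks.

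For almost every $\xi\in\R^3$ the function $\xi\cdot F$ is Morse--Bott. This follows from the normal form and from Sard's theorem, applied to the conormal bundles of the immersed manifolds of critical values of each rank. Its critical manifolds are tori of positive dimension and the rank zero points, and the latter have even Morse index. Therefore
\begin{equation}\label{eq:euler}
v+2a=\chi(M)=4-b_3(M)\le4 .
\end{equation}

In the absence of hyperbolic blocks, the space $B$ of connected fibres is a compact three-manifold with corners, and $F$ induces a locally injective map of $B$ to $\R^3$ \cite{Zung,RWZ}. So $\partial B$ is non-empty. Also $B$ is simply connected, because $M$ is and the fibres are connected. Its boundary is thus a union of spheres.

The corners divide $\partial B$ into faces along a trivalent graph with $v$ vertices and $3v/2$ edges, possibly together with some circles. Each face $B_\sigma$ is the base of an almost toric fibration on a closed four-manifold $M_\sigma$ immersed in $M$. Counting cells and rank zero points gives
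\[
\sum_\sigma\chi(B_\sigma)=\chi(\partial B)+\frac v2\ge2+\frac v2,
\qquad
\sum_\sigma\chi(M_\sigma)=3v+2a .
\]
By the classification in \cite{LS}, $M_\sigma$ is a rational surface if $B_\sigma$ is a disc, a K3 surface if it is a sphere, and an Enriques surface if it is a projective plane. In all other cases $\chi(B_\sigma)=0\le\chi(M_\sigma)$. So $\chi(M_\sigma)\ge3\chi(B_\sigma)$ always holds, and summing gives $\frac32v+2a\ge6$.

But \eqref{eq:euler} gives $\frac32v+2a\le6-a$. Hence $a=0$. This completes the proof of Theorem~\ref{thm:rigid}. \qed

\subsection{The oscillator and the Kepler problem}

Let $H$ generate a free circle action on an energy surface, and let $G_1,\dots,G_{N-1}$ be smooth commuting integrals of $H$. They descend to the reduced space. A point of the energy surface is non-degenerate for $(H,G_1,\dots,G_{N-1})$ exactly when its image is non-degenerate for the reduced system, and the blocks are the same. Indeed, the symplectic space and the abelian algebra in the definition of non-degeneracy are unchanged by the reduction.

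The reduced space of the isotropic oscillator is $\CP^{N-1}$. For the Kepler problem at negative energy, regularized as in \cite{Moser}, it is $Q^{N-1}$. Theorems~\ref{thm:families} and \ref{thm:rigid} therefore give the following.

\begin{corollary}\label{cor:physics}
Let $N\ge4$.
\begin{enumerate}
\item[(a)] Take any complete set of smooth commuting integrals of the $N$-dimensional isotropic oscillator on a surface of positive energy. Then the closure of each hyperbolic or focus-focus family contains a degenerate singular point. If there are no degenerate points, the reduced system is toric; in particular it has global smooth actions and no monodromy.
\item[(b)] Every complete set of smooth commuting integrals of the regularized $N$-dimensional Kepler problem has a degenerate singular point on every surface of negative energy. The same holds for the geodesic flow of the round sphere $S^N$ at positive energy.
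\end{enumerate}
\end{corollary}

In the toric case of (a) the actions map the base onto a simplex. The Bohr--Sommerfeld conditions then label the states globally by $N$ non-negative integers with fixed sum, as they do for Cartesian coordinates.

\section{Discussion}\label{sec:discussion}

For the oscillator, $N=3$ is the only dimension in which a non-degenerate choice of integrals can have focus-focus points on an energy surface. For the Kepler problem, $N=3$ is the last dimension in which a non-degenerate choice exists at all. The semi-toric systems of \cite{CDEW,DW} are in this sense exceptional.

Monodromy itself does not disappear in higher dimensions. For example, add a fourth mode to the system of \cite{CDEW} and take the energy of that mode as a further integral. The focus-focus points then fill a disc in a line of $\CP^3$, provided the total energy is large enough. The boundary of the disc is reached when the energy left to the first three modes drops to the value of the Hamiltonian Hopf bifurcation found in \cite{CDEW}. For $N=3$ this bifurcation can be moved off a given energy surface by changing a parameter. By Corollary~\ref{cor:physics}, for $N\ge4$ no change of the integrals removes all degenerate points and keeps a focus-focus point.

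It is natural to expect that $\CP^n$ is the only monotone manifold with $b_2=1$ that carries a non-degenerate integrable system. We have not proved this in general. For $n\ge4$ our arguments leave open the manifolds of index $1$ and $2$, those of index $3$ with $n$ even, and those with $b_4>1$ other than Grassmannians. In the last case, when the index is at least $4$, Proposition~\ref{prop:plane} shows that it would be enough to exclude the splitting \eqref{eq:split}. Some restriction such as $b_2=1$ is needed, since products of copies of $\CP^1$ and $\CP^2$ carry non-degenerate systems with hyperbolic and focus-focus points in arbitrarily high dimension.

\end{document}
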